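\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate,bm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\G{\mathcal G}
\def\bt{{\bm t}}
\def\eps{\varepsilon}

\begin{document}

\title[Logarithmic commensurability with overlaps]{On the logarithmic commensurability problem of overlapping self-similar sets}
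\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R$ be the attractor of an iterated function system $\{r_ix+a_i\}$ without exact overlaps, and suppose that $0<\dimh K<1$. We prove that the contraction ratio of every similitude mapping $K$ into itself is a product of rational powers of the $|r_i|$. No other separation condition and no arithmetic condition is imposed. This extends the logarithmic commensurability theorem of Feng and Wang [Adv. Math. 222 (2009)], and on the line that of Elekes, Keleti and M\'ath\'e [Ergodic Theory Dynam. Systems 30 (2010)], to overlapping sets.

The result is deduced from a theorem on measures in which exact overlaps are also allowed: the same conclusion holds whenever a self-similar measure of dimension in $(0,1)$ dominates a multiple of its image under the similitude.
\end{abstract}

\maketitle

\section{Introduction}

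We write a similitude of $\R$ as $g(x)=r_gx+a_g$, where $r_g\neq0$. An iterated function system (IFS) is a finite family $\Phi=\{\varphi_i(x)=r_ix+a_i\}_{i\in\Lambda}$ with $0<|r_i|<1$. By Hutchinson's theorem~\cite{Hut81}, exactly one non-empty compact set $K$ satisfies $K=\bigcup_i\varphi_i(K)$. We call $K$ a self-similar set, $\Phi$ a generating IFS of $K$, and the sets $\varphi_{i_1}\cdots\varphi_{i_n}(K)$ cells. Likewise, each positive probability vector $(p_i)$ determines a self-similar measure $\nu=\sum_ip_i\,\varphi_i\nu$, where $g\nu$ denotes the image of $\nu$ under $g$.

The \emph{strong separation condition} (SSC) requires the sets $\varphi_i(K)$ to be disjoint. The \emph{open set condition} (OSC) requires a non-empty open set that contains its images under the $\varphi_i$ as disjoint subsets. Both imply that $\Phi$ has \emph{no exact overlaps}, which means that distinct words give distinct compositions. This last property is much weaker. It holds whenever the coefficients of $\Phi$ are algebraically independent. It allows $K$ to have zero Hausdorff measure in its dimension~\cite{PSS00}, in which case no generating IFS of $K$ satisfies the OSC. It even allows cells to approach one another at any prescribed speed~\cite{Bak21,BK21}.

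A similitude $f$ with $f(K)\subset K$ is called a \emph{self-embedding}. The basic rigidity statement about self-embeddings is that they introduce no new scale:
\begin{equation}\label{eq:comm}
\log|r_f|\in\spn_\Q\{\log|r_i|:i\in\Lambda\}.
\end{equation}
Feng and Wang~\cite{FW09} proved this when the $r_i$ are equal, $\dimh K<1$ and the OSC holds. Elekes, Keleti and M\'ath\'e~\cite{EKM10} proved it for arbitrary ratios, and in every $\R^d$, under the SSC.

Much more is now known about separated systems. Xiao~\cite{Xia23} showed that under the SSC the set $f(K)$ is open in $K$ if the linear parts of $\Phi$ agree, and that it need not be open in general. Zhang~\cite{Zha26} settled the symmetry question of~\cite{FW09}, which was partly answered in~\cite{Xia23}. Ma~\cite{Ma26} determined which self-embeddings of a set with the SSC belong to a generating IFS with the OSC.

The analogue of~\eqref{eq:comm} for two different sets was conjectured by Feng, Huang and Rao~\cite{FHR14}. For progress on this conjecture and on the related intersection problems, see~\cite{Alg18,FX18,Shm19,Wu19,AHW24,JLLW26,SU26}.

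Separation makes it possible to magnify an embedding. Under the SSC, a small piece of $f(K)$ lies in a single cell of comparable size, and blowing up that cell gives another self-embedding in a fixed compact family. When cells overlap, the piece may be shared among an unbounded number of them, and this procedure is not available. This leads to the following question.

\begin{question}\label{que:main}
Let $0<\dimh K<1$ and let $f$ be a self-embedding of $K$. Does~\eqref{eq:comm} still hold if the cells of $K$ overlap?
\end{question}

Our first result answers it for all systems without exact overlaps. We know of no earlier result that treats arbitrary real ratios without a separation condition.

\begin{theorem}\label{thm:set}
Suppose that $\Phi$ has no exact overlaps and $0<\dimh K<1$. Then every self-embedding $f$ of $K$ satisfies~\eqref{eq:comm}.
\end{theorem}

The dimension assumption is necessary, as $K=[0,1]$ shows. Rational coefficients are also necessary: the middle-third Cantor set is generated by four maps of ratio $1/9$ and has the self-embedding $x/3$.

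Every map in a generating IFS is a self-embedding. So the space in~\eqref{eq:comm} can be read off from the set $K$.

\begin{corollary}
Let $\Phi$ and $K$ be as in Theorem~\ref{thm:set}, and let $\Psi$ be any generating IFS of $K$. Then $\spn_\Q\{\log|r_g|:g\in\Psi\}\subset\spn_\Q\{\log|r_i|:i\in\Lambda\}$. Equality holds if $\Psi$ has no exact overlaps either.
\end{corollary}

Theorem~\ref{thm:set} comes from our second result, in which the overlaps are completely arbitrary.

\begin{theorem}\label{thm:measure}
Let $\Phi$ be any IFS on $\R$, and let $\nu$ be a self-similar measure of $\Phi$ with $0<\dim\nu<1$. If $f$ is a similitude and $f\nu\le C\nu$ for some constant $C$, then $f$ satisfies~\eqref{eq:comm}.
\end{theorem}

We have not been able to answer Question~\ref{que:main} for sets all of whose generating IFSs have exact overlaps; see Remark~\ref{rem:open}.

Let us describe the proof of Theorem~\ref{thm:measure}. Run the random walk that generates $\nu$, and insert a power of $f$ at rare random times. Because $f\nu\le C\nu$, the resulting point says little about where the insertions were made. The recent solution of the exact overlaps conjecture~\cite{KK26,OAI26} implies that the exact composition of the maps says little about this too. That is a statement about identities in a semigroup, so it survives when the coefficients are specialized to algebraic numbers. For algebraic coefficients we prove that two typical codings of one point have, at most scales, a relative slope in a fixed finite union of cosets of the group generated by the ratios. If~\eqref{eq:comm} fails, this locates the insertions, which is a contradiction.

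Several steps have antecedents. Relative positions of cells are followed along the scales in~\cite{FHR14,FX18,AHW24}. Hochman's inverse theorem~\cite{Hoc14} was applied to embeddings by Algom~\cite{Alg18}. The comparison of algebraic approximations at successive scales in Lemma~\ref{lem:liouville} follows~\cite{Hoc14,Rap22}, and the specialization in Lemma~\ref{lem:special} is N\'eron's.

Logarithms are in base $2$, and we put $\ell(g)=-\log|r_g|$.

In Section 2 we deduce Theorem~\ref{thm:set} from Theorem~\ref{thm:measure}. Section 3 compares two codings of a point in an algebraic system. Theorem~\ref{thm:measure} is proved in Section 4.

\section{The domination problem}

Let $\mu$ be a finitely supported probability measure on the contracting similitudes of $\R$. Let $X_1,X_2,\ldots$ be independent with law $\mu$, and write $W_n=X_1\cdots X_n$ for their composition. The self-similar measure $\nu$ of $\mu$ is the law of $\lim_nW_n(0)$. It is exact dimensional~\cite{FH09}. With $H$ denoting Shannon entropy, put
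\[
h_\mu=\lim_n\frac{H(W_n)}n=\inf_n\frac{H(W_n)}n,\qquad\chi_\mu=\E\,\ell(X_1).
\]
We rely on the following theorem, obtained independently in~\cite{KK26} and~\cite{OAI26}.

\begin{theorem}[{\cite[Theorem 1.1]{KK26}}]\label{thm:EO}
For every such $\mu$ we have $\dim\nu=\min\{1,h_\mu/\chi_\mu\}$.
\end{theorem}

Let $s$ be the similarity dimension of $\Phi$, defined by $\sum_i|r_i|^s=1$. The self-similar measure with weights $|r_i|^s$ is called the \emph{natural measure}. Under the OSC it is a multiple of Hausdorff measure on $K$, and so it behaves well under self-embeddings. With overlaps, Hausdorff measure may vanish. We use Lebesgue measure on neighbourhoods of $K$ instead, as in the study of local Minkowski content under the OSC~\cite{WZ13}, together with slowly varying weights in the spirit of Patterson~\cite{Pat76}.

\begin{proposition}\label{prop:dom}
Suppose that $\dimh K=s$, and let $\nu$ be the natural measure. Then $f\nu\le|r_f|^{-s}\nu$ for every contracting self-embedding $f$ of $K$.
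\end{proposition}

\begin{proof}
For $t\in\R$, let $\lambda_t$ be $2^{(1-s)t}$ times Lebesgue measure on the $2^{-t}$-neighbourhood of $K$. The box dimensions of $K$ lie between $\dimh K$ and $s$, so $\lambda_t(\R)=2^{o(t)}$ as $t\to\infty$. For a similitude $g$, the measure $|r_g|^sg\lambda_{t-\ell(g)}$ is $2^{(1-s)t}$ times Lebesgue measure on the $2^{-t}$-neighbourhood of $g(K)$. Since $f(K)\subset K=\bigcup_i\varphi_i(K)$,
\begin{equation}\label{eq:tubes}
|r_f|^sf\lambda_{t-\ell(f)}\le\lambda_t\le\sum_i|r_i|^s\varphi_i\lambda_{t-\ell(\varphi_i)}.
\end{equation}

For $0<\eps<1$, let $\theta_\eps=\int_0^\infty2^{-\eps|t-T|}\lambda_t\,dt$. Its mass is finite, and is at least $2^{-o(T)}$ as $T\to\infty$. We can therefore choose $T=T(\eps)$ with $2^{-\eps T}\le\eps\,\theta_\eps(\R)$. For fixed $b\ge0$,
\[
2^{-\eps b}\theta_\eps\le\int_0^\infty2^{-\eps|t-T|}\lambda_{t-b}\,dt\le2^{\eps b}\theta_\eps+\zeta_\eps,
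\]
where the measure $\zeta_\eps$ comes from $0\le t\le b$ and has mass $O(2^{-\eps T})$.

Let $\theta$ be a weak limit point of the probability measures $\theta_\eps/\theta_\eps(\R)$ as $\eps\to0$. One exists because their supports are uniformly bounded. Integrating~\eqref{eq:tubes} and passing to the limit gives
\[
|r_f|^sf\theta\le\theta\le\sum_i|r_i|^s\varphi_i\theta.
\]
Both sides of the second inequality have mass one, so it is an equality. Hence $\theta=\nu$, and the first inequality is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}, assuming Theorem~\ref{thm:measure}]
Comparing diameters gives $|r_f|\le1$, and the case $|r_f|=1$ is trivial. Let $\mu=\sum_i|r_i|^s\delta_{\varphi_i}$. There are no exact overlaps, so $h_\mu=s\chi_\mu$. By Theorem~\ref{thm:EO},
\[
\min\{1,s\}=\dim\nu\le\dimh K\le s.
\]
Since $\dimh K<1$, we get $\dim\nu=\dimh K=s\in(0,1)$. Now apply Proposition~\ref{prop:dom} and Theorem~\ref{thm:measure}.
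\end{proof}

\begin{remark}\label{rem:open}
This is the only place where exact overlaps are excluded. In their presence the construction, with $\dimh K$ in place of $s$, still gives a measure $\theta$ with $f\theta\le C\theta$. But we cannot identify $\theta$ with a self-similar measure.
\end{remark}

\section{The matching problem}

\subsection{Entropy}
For a real random variable $X$, write $[X]_n=\lfloor2^nX\rfloor$ and $H_n(X\mid Y)=H([X]_n\mid Y)$. If $X$ has law $\theta$, write $H_n(\theta)=H_n(X)$. A self-similar measure satisfies $H_n(\nu)=n\dim\nu+o(n)$ by exact dimensionality. Mutual information is denoted by $I(\,\cdot\,;\,\cdot\,)$. If $Y$ determines $X$ up to an error $O(2^{-n})$, then $H_n(X\mid Y)=O(1)$, and we use this without comment. We need three more standard facts.

\begin{enumerate}
\item[(E1)] If uniformly bounded random vectors $(X_k,Y_k)$ converge in law to $(X,Y)$, with $X_k$ real, then $\limsup_kH_n(X_k\mid Y_k)\le H_n(X\mid Y)+O(1)$. To see this, shift the dyadic grid so that it avoids the atoms of $X$, and approximate $Y$ by a finite partition with null boundaries.
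\item[(E2)] If $N$ is a random positive integer, then $H(N)\le2\,\E\log N+1$. This is Gibbs' inequality for the weights $6/(\pi^2j^2)$.
\item[(E3)] Suppose the laws of $(X,Y)$ and $(X',Y')$ have total variation distance $\delta$, and in both pairs the first variable takes at most $R$ values given the second. Then $|H(X\mid Y)-H(X'\mid Y')|\le1+\delta\log R$. To see this, couple the pairs and condition on whether they agree.
\end{enumerate}

In the next two lemmas, $\mu$, $\nu$ and $W_n$ are as in Section 2, and $\alpha=\dim\nu<1$. The first is the usual form of Hochman's inverse theorem for self-similar measures. It combines Theorem 2.7 and Proposition 5.2 of~\cite{Hoc14}.

\begin{lemma}[\cite{Hoc14}]\label{lem:hochman}
For all $\eps,R>0$ there is $\delta>0$ such that the following holds for all large $n$. If $\theta$ is a probability measure on an interval of length $R$ and $H_n(\theta)\ge\eps n$, then $H_n(\nu*\theta)\ge(\alpha+\delta)n$.
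\end{lemma}

\begin{lemma}\label{lem:recover}
If $y_n$ are uniformly bounded random variables, then
\[
H\big(W_n\mid[W_n(y_n)]_{n\chi_\mu}\big)=o(n).
\]
\end{lemma}

\begin{proof}
Let $x=\lim_jW_j(0)$ and $Z=[W_n(y_n)]_{n\chi_\mu}$. Both $x$ and $W_n(y_n)$ are within $O(2^{-\ell(W_n)})$ of $W_n(0)$. Also, $\ell(W_n)$ takes $n^{O(1)}$ values and $\E|\ell(W_n)-n\chi_\mu|=o(n)$. So $H(Z\mid W_n)$ and $H_{n\chi_\mu}(x\mid Z)$ are $o(n)$. By Theorem~\ref{thm:EO},
\[
H(Z)\ge\alpha n\chi_\mu-o(n)=nh_\mu-o(n).
\]
Hence $H(W_n\mid Z)=H(W_n)+H(Z\mid W_n)-H(Z)=o(n)$.
\end{proof}

\subsection{Matchings}
For the rest of this section, $\Sigma$ is a finite set of contracting similitudes with \emph{algebraic} coefficients. Let $\mu$ be a probability measure on $\Sigma$, possibly not of full support, whose self-similar measure $\nu$ has dimension $\alpha\in(0,1)$. Let $\Gamma$ be the multiplicative group generated by $\{r_g:g\in\Sigma\}$, and let $G$ be the subgroup generated by $\{r_g:g\in\supp\mu\}$. Put $\rho=\max_{g\in\Sigma}\ell(g)$. For a word $w$ over $\Sigma$, the symbols $r_w$, $a_w$ and $\ell(w)$ refer to its composition.

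For $\omega\in\Sigma^\N$, let $\pi(\omega)=\lim_n\omega_1\cdots\omega_n(0)$. For an integer $t\ge0$, let $\omega^{(t)}$ be the shortest prefix with $\ell(\omega^{(t)})\ge t$. Let $P_t$ be its composition, and let $S_t\omega$ be the sequence left after deleting it. Thus
\[
t\le\ell(P_t)<t+\rho,\qquad\pi(\omega)=P_t(\pi(S_t\omega)).
\]
If $\omega$ has law $\mu^\N$, then $S_t\omega$ has law $\mu^\N$ and is independent of $\omega^{(t)}$. Objects attached to a second sequence $\omega'$ carry a prime.

\begin{definition}
A \emph{matching} consists of two jointly distributed random sequences $\omega,\omega'\in\Sigma^\N$, an integer $T\ge1$ and a non-random similitude $\psi$, such that $|\ell(\psi)|\le\rho$ and $\pi(\omega')=\psi(\pi(\omega))$ almost surely. We let $\bt$ be uniform on $\{0,\ldots,T-1\}$ and independent of $(\omega,\omega')$.

A sequence of matchings, indexed by $k$, is \emph{admissible} if $T\to\infty$ and the following hold as $k\to\infty$:
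\begin{enumerate}
\item[(A1)] the laws of $S_\bt\omega$ and of $S_\bt\omega'$ converge weakly to $\mu^\N$;
\item[(A2)] $H_T(\pi(\omega))\ge\alpha T-o(T)$;
\item[(A3)] $r_\psi=r_w/r_{w'}$ for some words $w,w'$ of length $o(T)$.
\end{enumerate}
\end{definition}

We suppress the index $k$. Put $y_t=\pi(S_t\omega)$ and $\psi_t=(P'_t)^{-1}\psi P_t$, and write $\psi_t(x)=u_tx+\tau_t$. Then
\begin{equation}\label{eq:match}
y'_t=u_ty_t+\tau_t.
\end{equation}
The quantities $u_t$, $1/u_t$ and $\tau_t$ are bounded in terms of $\Sigma$. In an admissible sequence, the slopes $u_t$ belong to $\Gamma$. The goal of this section is the following statement.

\begin{proposition}\label{prop:cosets}
There are $c\in(0,1)$ and a finite union $\mathcal C\subset\Gamma$ of cosets of $G$, depending only on $\Sigma$ and $\mu$, such that every admissible sequence with $\psi=\mathrm{id}$ satisfies
\[
\lim_{k\to\infty}\PP(\bt<cT,\ u_\bt\notin\mathcal C)=0.
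\]
\end{proposition}

We first show that a relation like~\eqref{eq:match} leaves almost no freedom in the translation.

\begin{lemma}\label{lem:robust}
Let $y,u,\tau$ be real random variables with $u$ and $1/u$ bounded. Suppose that $y$ and $uy+\tau$ both have law $\nu$, and that $H_m(y\mid u,\tau)\ge\alpha m-o(m)$. Then $H_m(\tau\mid u)=o(m)$.
\end{lemma}

\begin{proof}
Put $v=\tau/u$, which is bounded. By assumption,
\begin{equation}\label{eq:upper}
H_m(y+v\mid u)\le\alpha m+o(m),\qquad I([y]_m;u,v)=o(m).
\end{equation}
Choose $\omega$ of law $\mu^\N$ with $\pi(\omega)=y$, conditionally independent of $(u,v)$ given $y$. Let $W_j=\omega_1\cdots\omega_j$. Then $(\omega_1,\ldots,\omega_j)\to W_j\to y\to(u,v)$ is a Markov chain. So Lemma~\ref{lem:recover} gives
\[
I(\omega_1,\ldots,\omega_j;u,v)=I(W_j;u,v)\le I([y]_{j\chi_\mu};u,v)+H(W_j\mid[y]_{j\chi_\mu})=o(j).
\]
As $\omega^{(m)}$ has $O(m)$ letters,
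\begin{equation}\label{eq:info}
I(\omega^{(m)};u,v)=o(m).
\end{equation}

Fix $\eps>0$ and a large integer $n$, and let $m$ be a multiple of $n$. For $i=0,n,\ldots,m-n$, put
\[
\iota_i=I(\omega^{(i+n)};u,v\mid\omega^{(i)}),\qquad A_i=(\omega^{(i)},u,[v]_i),
\]
and let $\theta_i$ be the conditional law of $v$ given $A_i$. By~\eqref{eq:info} and the chain rule, $\sum_i\iota_i=o(m)$.

Modify the law of $(\omega^{(i+n)},u,v)$ by drawing the continuation of $\omega^{(i)}$ afresh from $\mu^\N$. By Pinsker's inequality, this changes the law by $O(\sqrt{\iota_i})$ in total variation. Note that $A_i$ determines $y+v$ up to $O(2^{-i})$, and that $y=P_{i+n}(0)+O(2^{-i-n})$. Using (E3), we get
\begin{equation}\label{eq:step}
\begin{aligned}
H_{i+n}(y+v\mid[y+v]_i,u)&\ge H_{i+n}(P_{i+n}(0)+v\mid A_i)-O(1)\\
&\ge\E\,H_{i+n}\big((P_i\nu)*\theta_i\big)-O(1+n\sqrt{\iota_i}).
\end{aligned}
\end{equation}

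Let $\hat\theta_i$ be the image of $\theta_i$ under division by $r_{P_i}$. It lives on an interval of bounded length, so $H_n(\hat\theta_i)\le2n$. With $\delta$ from Lemma~\ref{lem:hochman} and $n$ large,
\[
H_n(\nu*\hat\theta_i)\ge\alpha n+\tfrac\delta2\big(H_n(\hat\theta_i)-2\eps n\big).
\]
This follows from that lemma if $H_n(\hat\theta_i)\ge\eps n$, and from $H_n(\nu*\hat\theta_i)\ge H_n(\nu)-O(1)$ otherwise. Rescaling changes these entropies by $O(1)$. So for large $n$ the right side of~\eqref{eq:step} is at least
\[
\alpha n+\tfrac\delta2\big(H_{i+n}(v\mid A_i)-3\eps n\big)-O(n\sqrt{\iota_i}).
\]

Now sum over $i$ and let $m\to\infty$ with $n$ fixed. By Cauchy--Schwarz, $\sum_in\sqrt{\iota_i}=o(m)$. By the chain rule and~\eqref{eq:info},
\[
\sum_iH_{i+n}(v\mid A_i)\ge H_m(v\mid u,\omega^{(m)})-O(1)\ge H_m(v\mid u)-o(m).
\]
Comparison with~\eqref{eq:upper} yields $H_m(v\mid u)\le3\eps m+o(m)$. Since $H_m(\tau\mid u)=H_m(v\mid u)+O(1)$ and $\eps$ is arbitrary, the lemma follows.
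\end{proof}

We now cut the two sequences into blocks. For the $\mu$-walk, almost surely $\ell(W_j)/j\to\chi_\mu$ and $-\frac1j\log\mu^{*j}(W_j)\to h_\mu=\alpha\chi_\mu$. The second limit is the Shannon theorem for random walks~\cite[Theorem 2.1]{KV83}. So there are $\eps_m\to0$ and sets $\G_m$ of similitudes with
\[
\#\G_m\le2^{(\alpha+\eps_m)m},\qquad\mu^\N(\Omega_m)\to1,
\]
where $\Omega_m$ consists of the sequences all of whose prefixes $w$ with $|\ell(w)-m|<\rho$ have composition in $\G_m$. The set $\Omega_m$ depends on finitely many coordinates.

Given a matching and a large integer $m$, define the blocks
\[
B_t=P_t^{-1}P_{t+m},\qquad B'_t=(P'_t)^{-1}P'_{t+m}.
\]
A block takes $2^{O(m)}$ values, and its ratio takes $m^{O(1)}$ values. Also, $B_t$ determines $y_t$ up to $O(2^{-m})$. In the rest of this section, a quantity depending on $k$ and $m$ is called $o(m)$ if its quotient by $m$ tends to zero when we first take the upper limit in $k$ and then let $m\to\infty$.

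\begin{lemma}\label{lem:blocks}
Every admissible sequence satisfies
\begin{equation}\label{eq:leak}
m\,\PP(B_\bt\notin\G_m)=o(m),\qquad H_m(y_\bt\mid\psi_\bt)\ge\alpha m-o(m).
\end{equation}
If moreover $(y_\bt,u_\bt,\tau_\bt)$ converges in law, then $H(B'_\bt\mid B_\bt,u_\bt)=o(m)$.
\end{lemma}

\begin{proof}
If $S_t\omega\in\Omega_m$, then $B_t\in\G_m$. So the first estimate follows from (A1), and it gives $H(B_\bt)\le\alpha m+o(m)$. The law of $y_\bt$ tends to the non-atomic measure $\nu$, so $H_m(y_\bt)=\alpha m+o(m)$. The same holds with primes. Therefore
\begin{equation}\label{eq:hidden}
H(B_\bt\mid[y_\bt]_m)=o(m),\qquad H(B'_\bt\mid[y'_\bt]_m)=o(m).
\end{equation}

For $0\le e<m$, let $\mathcal J_e$ be the grid of times $t\in\{0,\ldots,T-1\}$ with $t\equiv e\pmod m$. The maps $P_e,P'_e$ and the blocks $B_t,B'_t$, $t\in\mathcal J_e$, determine $\pi(\omega)$ up to $O(2^{-T})$. The part of this data preceding a time $t\in\mathcal J_e$ determines $\psi_t$. By the chain rule,
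\[
H_T(\pi(\omega))\le O(m)+\sum_{t\in\mathcal J_e}H(B_t,B'_t\mid\psi_t).
\]
Sum over $e$ and divide by $T$. By (A2) and concavity, $\liminf_kH(B_\bt,B'_\bt\mid\psi_\bt)\ge\alpha m$. On the other hand, \eqref{eq:match} and~\eqref{eq:hidden} give
\[
H(B_\bt,B'_\bt\mid\psi_\bt)\le H_m(y_\bt\mid\psi_\bt)+o(m).
\]
This proves~\eqref{eq:leak}.

Finally, suppose that $(y_\bt,u_\bt,\tau_\bt)$ converges in law to $(y,u,\tau)$. By (A1), \eqref{eq:match}, \eqref{eq:leak} and (E1), the limit satisfies the hypotheses of Lemma~\ref{lem:robust}. A second use of (E1) gives $H_m(\tau_\bt\mid u_\bt)=o(m)$. The triple $(B_\bt,u_\bt,[\tau_\bt]_m)$ determines $y'_\bt$ up to $O(2^{-m})$. So the last assertion follows from~\eqref{eq:hidden}.
\end{proof}

\subsection{Slopes}
Algebraicity enters through the next lemma. Define finite sets, increasing in $n$, by
\[
D_n=\{a_w-a_{w'}:\ell(w),\ell(w')<n+\rho\},\qquad Q_n=\{\beta'/\beta:\beta,\beta'\in D_n,\ \beta\neq0\},
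\]
where $w,w'$ are words over $\Sigma$.

\begin{lemma}\label{lem:liouville}
There is an integer $A\ge1$ with the following property. If $1\le m\le N$ and $u\in Q_N\setminus Q_m$, then there is a positive multiple $n<2N$ of $m$ such that
\begin{equation}\label{eq:dioph}
|\beta'-u\beta|>2^{-4An}\qquad\text{for all }(\beta,\beta')\in D_n^2\setminus\{(0,0)\}.
\end{equation}
\end{lemma}

\begin{proof}
For $\beta_1,\ldots,\beta_4\in D_n$, the numbers $\beta_1$ and $\beta_1\beta_4-\beta_2\beta_3$ are integer polynomials in the coefficients of $\Sigma$. These polynomials have degree $O(n)$, and the absolute values of their coefficients sum to $O(n^2)$. By Liouville's inequality, each of the two numbers is zero or has modulus at least $2^{-O(n)}$. The sets $D_n$ are uniformly bounded. So we can choose $A$ such that, for every $n\ge1$, the non-zero elements of $D_n$ have modulus greater than $2^{-An}$ and distinct elements of $Q_n$ are more than $2^{-An}$ apart.

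Let $n^*<2N$ be the first of $m,2m,4m,\ldots$ that is at least $N$. Suppose that~\eqref{eq:dioph} fails for each $n=m,2m,4m,\ldots,n^*$. A pair that violates it has $\beta\ne0$, so it gives $q_n\in Q_n$ with $|u-q_n|\le2^{-3An}$. For $n<n^*$ we get $|q_n-q_{2n}|\le2^{-2An}$, and hence $q_n=q_{2n}$. Since $u\in Q_{n^*}$, we also have $u=q_{n^*}$. Thus $u=q_m\in Q_m$, a contradiction.
\end{proof}

From now on, $c=1/(16A+5)$.

\begin{lemma}\label{lem:tight}
For every admissible sequence and every $\eta>0$, there is a finite set $\mathcal F$ with $\limsup_k\PP(\bt<cT,\ u_\bt\notin\mathcal F)\le\eta$.
\end{lemma}

\begin{proof}
Given $m$, call a time $t$ \emph{bad} if $t<cT$ and $u_t\notin Q_m$. Suppose the lemma fails. After passing to a subsequence, $(y_\bt,u_\bt,\tau_\bt)$ converges in law, and for every $m$ we have $\PP(\bt\text{ is bad})>\eta$ for all large $k$. We will use the bad times to describe $\pi(\omega)$ with less entropy than (A2) permits. Take $m$ large, and then $k$ large.

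\smallskip
\emph{Step 1: auxiliary data.} For each value of $(B_\bt,u_\bt)$, list the values of $B'_\bt$ in order of decreasing conditional probability. Let $R_t$ be the position of $B'_t$ in the list attached to $(B_t,u_t)$. The $j$th entry of a list has conditional probability at most $1/j$, so $\E\log R_\bt\le H(B'_\bt\mid B_\bt,u_\bt)$.

Let $Z_t$ record $R_t$, the ratios of $B_t$ and $B'_t$, whether $B_t\in\G_m$, and the block $B_t$ itself if $B_t\notin\G_m$. By Lemma~\ref{lem:blocks} and (E2),
\begin{equation}\label{eq:side}
H(Z_\bt)=o(m).
\end{equation}
Fix a grid $\mathcal J_e$ as in the proof of Lemma~\ref{lem:blocks}, and let $Z=(P_e,P'_e,(Z_t)_{t\in\mathcal J_e})$. Then $Z$ determines $u_t$ for every $t\in\mathcal J_e$. Moreover, $Z$ and $B_t$ together determine $B'_t$.

\smallskip
\emph{Step 2: heads and tails.} Since $\alpha>0$, some letter $g\in\Sigma$ has $a_g\ne0$. Every word $w$ satisfies $r_wa_g=a_{wg}-a_w$. Now $u_t=r_\psi r_{P_t}/r_{P'_t}$, so (A3) shows that $u_t\in Q_{\lfloor2cT\rfloor}$ for all $t<cT$. For a bad time $t$, let $n(t)$ be the least positive multiple of $m$ that satisfies~\eqref{eq:dioph} with $u=u_t$. By Lemma~\ref{lem:liouville}, $n(t)<4cT$. Hence $t+(4A+1)n(t)<T$.

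Take the first bad time $t\in\mathcal J_e$ and put $n=n(t)$. Call $[t,t+n)$ a \emph{head} and $[t+n,t+(4A+1)n)$ its \emph{tail}. Repeat with the first bad grid time beyond this tail, and continue in this way. The resulting intervals are disjoint, are determined by $Z$, and cover all bad grid times. So the number of grid times in heads is at least $1/(4A+1)$ times the number of bad grid times.

\smallskip
\emph{Step 3: recovering the heads.} We claim that $Z$, together with the blocks $B_t$ at grid times outside the heads, determines $\pi(\omega)$ up to $O(2^{-T})$. By Step 1, these data also give the blocks $B'_t$ outside the heads. We go from left to right. Consider a head $[t,t+n)$, and suppose that $P_t$ and $P'_t$ have been found. Then $\tau_t$ is known. Put
\[
U=P_t^{-1}P_{t+n},\qquad V=P_{t+n}^{-1}P_{t+(4A+1)n},
\]
and define $U',V'$ similarly. The maps $V,V'$ are known, and $Z$ gives $r_U,r_{U'}$. We have $y_t=a_U+r_Ua_V+O(2^{-(4A+1)n})$, and likewise with primes. So~\eqref{eq:match} becomes
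\[
a_{U'}-u_ta_U=\tau_t+u_tr_Ua_V-r_{U'}a_{V'}+O(2^{-(4A+1)n}).
\]
The main term on the right is known. Two candidates for $(a_U,a_{U'})$ therefore differ by a pair $(\beta,\beta')\in D_n^2$ with $\beta'-u_t\beta=O(2^{-(4A+1)n})$. As $n\ge m$ and $m$ is large, \eqref{eq:dioph} forces $\beta=\beta'=0$. Thus $U$ and $U'$ are determined, and we can proceed to the next head. This proves the claim.

\smallskip
\emph{Step 4: counting.} Given $Z$, each block $B_t$ is either known or lies in $\G_m$. By Steps 2 and 3,
\[
H_T(\pi(\omega))\le O(m)+\sum_{t\in\mathcal J_e}H(Z_t)+(\alpha+\eps_m)m\sum_{t\in\mathcal J_e}\Big(1-\frac{\PP(t\text{ is bad})}{4A+1}\Big).
\]
Sum over $e$ and divide by $mT$. Then let $k\to\infty$ and afterwards $m\to\infty$. By (A2), \eqref{eq:side} and concavity, we obtain $\alpha\le\alpha\big(1-\frac\eta{4A+1}\big)$. This is impossible because $\alpha>0$.
\end{proof}

The set $\mathcal F$ depends on $\eta$ and on the sequence. We remove this dependence, modulo $G$, by applying the lemma a second time.

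\begin{proof}[Proof of Proposition~\ref{prop:cosets}]
Call $u\in\Gamma$ \emph{recurrent} if $\limsup_k\PP(u_\bt=u)>0$ for some admissible sequence with $\psi=\mathrm{id}$. By Lemma~\ref{lem:tight}, it suffices to show that the recurrent elements lie in finitely many cosets of $G$. Suppose instead that $u^{(1)},u^{(2)},\ldots$ are recurrent and lie in distinct cosets.

Fix $i$. Let $\mathcal T_m$ be the set of $\omega\in\Omega_m$ with the following two properties:
\begin{enumerate}
\item all letters of $\omega^{(m)}$ belong to $\supp\mu$;
\item the measures $\frac1m\sum_{t<m}\delta_{S_t\omega}$ and $\mu^\N$ differ by at most $1/i$ on every cylinder of length at most $i$.
\end{enumerate}
This set depends on finitely many coordinates. For such a cylinder $E$, the events $\{S_t\omega\in E\}$ and $\{S_{t'}\omega\in E\}$ are independent under $\mu^\N$ once $|t-t'|\ge(i+1)\rho$. So $\mu^\N(\mathcal T_m)\to1$ by Chebyshev's inequality.

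Take an admissible sequence with $\psi=\mathrm{id}$ along which $\PP(u_\bt=u^{(i)})$ is bounded away from zero. For each value $g$ of $\psi_\bt$, let $\gamma(g)$ be the conditional probability, given $\psi_\bt=g$, that $S_\bt\omega$ or $S_\bt\omega'$ lies outside $\mathcal T_m$. On $\mathcal T_m$ we have $P_m\in\G_m$. Hence, for a suitable constant $C_0$,
\[
\Delta(g):=(\alpha+|\eps_m|)m+C_0(1+m\gamma(g))-H_m(y_\bt\mid\psi_\bt=g)\ge0.
\]
By (A1) and~\eqref{eq:leak}, the non-negative variable $\Delta(\psi_\bt)+m\gamma(\psi_\bt)$ has expectation $o(m)$. So for every sufficiently large $m$, and then for large $k$, there is a value $g$ with
\[
r_g=u^{(i)},\qquad\gamma(g)\le1/i,\qquad H_m(y_\bt\mid\psi_\bt=g)\ge(\alpha-1/i)m.
\]
Choose $m\ge i$ so large that, in addition, $u^{(i)}=r_w/r_{w'}$ for words $w,w'$ of length at most $m/i$. Note that $|\ell(g)|<\rho$. Thus the conditional law of $(S_\bt\omega,S_\bt\omega')$ given $\psi_\bt=g$ defines a new matching, with $T=m$ and $\psi=g$.

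These new matchings, indexed by $i$, form an admissible sequence. In the $i$th one, with probability at least $1-1/i$, all slopes $u_t$ with $t<T$ lie in $u^{(i)}G$, by property (1). A finite set meets only finitely many of these cosets. This contradicts Lemma~\ref{lem:tight} with $\eta=c/2$.
\end{proof}

\section{The commensurability problem}

To reach the algebraic setting, we need a version of N\'eron's specialization theorem (see~\cite[Section 11.1]{Ser97}) that moves real numbers only slightly. We include the argument.

\begin{lemma}\label{lem:special}
Let $E\subset\R$ be finite, let $\Gamma\subset\R^\times$ be a finitely generated group, and let $\eps>0$. There is a ring homomorphism $\sigma$ from $\Z[E,\Gamma]$ to the real algebraic numbers that is injective on $\Gamma$ and satisfies $|\sigma(b)-b|<\eps$ for all $b\in E$.
\end{lemma}

\begin{proof}
Let $L=\Q(E,\Gamma)$, and let $R$ be the integral closure of $\Z[E,\Gamma]$ in $L$. The ring $R$ and its unit group $U\supset\Gamma$ are finitely generated~\cite[Chapter 2]{Lan83}. Let $\gamma_1,\ldots,\gamma_l$ represent the non-trivial cosets of $U^3$ in $U$. None of them is a cube in $L$, since a cube root would belong to $U$.

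Let $\xi=(\xi_1,\ldots,\xi_d)$ be a transcendence basis of $L$ over $\Q$. If $d=0$, take $\sigma=\mathrm{id}$. Otherwise, choose primitive elements $\beta$ of $L$ and $\beta_j$ of the real field $L(\gamma_j^{1/3})$, all over $\Q(\xi)$. If $\beta$ has degree $D$, then each $\beta_j$ has degree $3D$.

Apply the implicit function theorem to the minimal polynomial of a primitive element of $L'=L(\gamma_1^{1/3},\ldots,\gamma_l^{1/3})$ over $\Q(\xi)$. This embeds $L'$ in the ring of germs of real analytic functions at the point $\xi\in\R^d$. Each $\xi_i$ becomes a coordinate function, and the germ of each $b\in L'$ has value $b$ at $\xi$. On any given finitely generated subring of $L'$, evaluation at a point $\xi'\in\Q^d$ close to $\xi$ is then a homomorphism $\sigma$ to the real algebraic numbers. It moves the generators as little as we wish.

Express the generators of $R$ as polynomials in $\beta$, and each $\beta_j$ as a polynomial in $\beta$ and $\gamma_j^{1/3}$, with coefficients in $\Q(\xi)$. Take a subring containing all these elements and coefficients, as well as the coefficients of the minimal polynomials of $\beta$ and the $\beta_j$. Then $\sigma(R)$ lies in the real field $L_0=\Q(\sigma\beta)$, which has degree at most $D$, and $\sigma\beta_j\in L_0(\sigma(\gamma_j)^{1/3})$.

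By Hilbert's irreducibility theorem, the points $\xi'\in\Q^d$ at which the minimal polynomials of all the $\beta_j$ remain irreducible are dense in $\R^d$~\cite[Chapter 3]{Ser92}. For such a point, $\sigma\beta_j$ has degree $3D$. So no $\sigma(\gamma_j)$ is a cube in $L_0$.

It follows that every $\gamma\in U$ with $\sigma(\gamma)=1$ has the form $\gamma=b^3$ with $b\in U$. Then $\sigma(b)=1$, because $\sigma(b)$ is real. The kernel of $\sigma$ on $U$ is thus a finitely generated group equal to its subgroup of cubes, so it is finite. Hence it lies in $\{1,-1\}$, and it is trivial because $\sigma(-1)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $\mu=\sum_ip_i\delta_{\varphi_i}$ generate $\nu$, and suppose that~\eqref{eq:comm} fails. Then $|r_f|\ne1$. As $f$ maps $\supp\nu$ into itself, it is a contraction. Let $G$ be the group generated by the $r_i$, and let $\Gamma$ be generated by $G$ and $r_f$. Then $r_f$ has infinite order modulo $G$. By Theorem~\ref{thm:EO}, $h_\mu<\chi_\mu$.

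\smallskip
\emph{Step 1: specialization.} Apply Lemma~\ref{lem:special} to $\Gamma$ and the coefficients of $f$ and the $\varphi_i$. For $g$ in the semigroup generated by these maps, put $g^\sigma(x)=\sigma(r_g)x+\sigma(a_g)$. The map $g\mapsto g^\sigma$ is a homomorphism. Let $\mu^\sigma$ be the image of $\mu$, and let $\nu^\sigma$ be its self-similar measure. Clearly $h_{\mu^\sigma}\le h_\mu$.

If $\eps$ in Lemma~\ref{lem:special} is small, then $\Sigma=\{\varphi_i^\sigma\}_{i\in\Lambda}\cup\{f^\sigma\}$ consists of contractions, the $\varphi_i^\sigma$ have no common fixed point, and $h_\mu<\chi_{\mu^\sigma}$. Thus $0<\dim\nu^\sigma<1$; for the positivity, see~\cite[Proposition 2.2]{FL09}.

Let $c$ and $\mathcal C$ be given by Proposition~\ref{prop:cosets} for $\Sigma$ and $\mu^\sigma$. Since $\sigma(r_f)$ has infinite order modulo $\sigma(G)$, there is an integer $q\ge1$ with
\begin{equation}\label{eq:avoid}
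\sigma(r_f)^{qj}\sigma(G)\cap\mathcal C=\varnothing\qquad\text{for all }j\in\Z\setminus\{0\}.
\end{equation}
Put $F=f^q$, and enlarge $C$ so that $C\ge1$ and $F\nu\le C\nu$. Write $\lambda(g)=\ell(g^\sigma)$. Let $\rho_0$ and $\rho_1$ be the least and greatest values of $\lambda$ on $\supp\mu\cup\{F\}$. All these objects are now fixed.

\smallskip
\emph{Step 2: the insertions cannot be located.} For small $p>0$, let $X_1,X_2,\ldots$ be independent with law $\mu_p=(1-p)\mu+p\delta_F$, and let $W_n=X_1\cdots X_n$. The entropy $h_{\mu_p}$ is an infimum of continuous functions of $p$. So $h_{\mu_p}<\chi_{\mu_p}$ for small $p$, and Lemma~\ref{lem:recover} applies to $\mu_p$. Let $y$ have law $\nu$ and be independent of the walk, and put $z=W_n(y)$. For fixed $p$ we then have
\begin{equation}\label{eq:poisson}
H(W_n\mid z)=o(n).
\end{equation}

Set $M=\lfloor\rho_0/(4pC)\rfloor$ and $L=\lfloor M/\rho_0\rfloor+1$, so that $pCL\le1/2$ for small $p$. Along any sequence of steps, at most $L$ of the values $\lambda(W_i)$ fall in a given interval of length $M$. Define
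\[
N_t=\#\{1\le i\le n:X_i=F,\ \lambda(W_{i-1})<t\},\qquad t\in\Z.
\]
Fix an integer $0\le e<M$, and put $t_j=jM-e$ and $J=\lceil n\rho_1/M\rceil+1$. Let
\[
Y=(Y_1,\ldots,Y_J),\qquad Y_j=N_{t_j}-N_{t_{j-1}}.
\]
The sum $|Y|=\sum_jY_j$ counts all occurrences of $F$ in the first $n$ steps, so $\E|Y|=pn$. We claim that, for every value $b$ of $Y$,
\begin{equation}\label{eq:density}
\PP(Y=b,\ z\in\cdot\,)\le(pCL)^{|b|}\nu\le2^{-|b|}\nu.
\end{equation}

Let $l=|b|$. On the event $Y=b$, the first $n$ steps form a word $w_0Fw_1F\cdots w_{l-1}Fw_l$, where the $w_i$ are words over $\supp\mu$. This word has probability at most $p^l\prod_i\mu(w_i)$, where $\mu(w)$ is the product of the weights of the letters of $w$. We sum the corresponding images of $\nu$ from right to left. Given the earlier words, $w_l$ has a prescribed length, so $\sum\mu(w_l)\,w_l\nu=\nu$. Each application of $F$ costs a factor $C$. For $i<l$, given $w_0,\ldots,w_{i-1}$, the condition $Y=b$ confines $\lambda(w_i)$ to an interval of length $M$. An infinite sequence has at most $L$ prefixes with this property, so
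\[
\sum\mu(w_i)\,w_i\nu\le L\nu.
\]
This proves~\eqref{eq:density}.

Let $D_b$ be the density of the left side of~\eqref{eq:density} with respect to $\nu$, and let $D=\sum_bD_b$. By Jensen's inequality,
\[
H(Y\mid z)=-\E\log D_Y(z)+\int D\log D\,d\nu\ge\E|Y|=pn.
\]
Together with~\eqref{eq:poisson}, this gives, for all large $n$ and every $e$,
\begin{equation}\label{eq:uncertain}
H(Y\mid W_n)\ge H(Y\mid z)-H(W_n\mid z)\ge pn/2.
\end{equation}

\smallskip
\emph{Step 3: two words with the same composition.} Let $(X'_1,\ldots,X'_n)$ be a conditionally independent copy of $(X_1,\ldots,X_n)$ given $W_n$, chosen independently of the later steps. Put $X'_i=X_i$ for $i>n$. Then $(X'_i)$ is again an independent sequence with law $\mu_p$, and $W'_n=W_n$. Define $N'_t$ and $Y'$ from it in the same way.

Let $\bm j$ be independent and uniform on $\{1,\ldots,J\}$, and let $\Delta=Y_{\bm j}-Y'_{\bm j}$. By~\eqref{eq:uncertain},
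\[
pn/2\le H(Y\mid W_n)=H(Y\mid W_n,Y')\le\sum_jH(Y_j-Y'_j)\le J\,H(\Delta).
\]
For large $n$ we have $J=O(pn)$, with a constant independent of $p$. So $H(\Delta)$ is bounded below by a positive constant.

Each $Y_j$ is at most the number of occurrences of $F$ in the $L$ steps following the first time that $\lambda(W_i)\ge t_{j-1}$. This number is binomial with mean at most $1/2$. Hence $\E\Delta^2=O(1)$. Put $\eta=\PP(\Delta\neq0)$. By (E2) and Cauchy--Schwarz,
\[
H(\Delta)\le H(\mathbf 1_{\{\Delta\ne0\}})+2\eta+2\,\E|\Delta|=O(\sqrt\eta).
\]
Thus $\eta\ge\eta_0$, where $\eta_0>0$ does not depend on $p$, $n$ or $e$. It follows that
\[
\sum_{j=0}^J\PP(N_{t_j}\ne N'_{t_j})\ge\frac{\eta_0J}2\ge\frac{\eta_0n\rho_1}{2M}.
\]

The ratio of $W_n$ determines the number of occurrences of $F$, because $r_f$ has infinite order modulo $G$. So $N_t=N'_t$ unless $0<t<n\rho_1$. Let $T=\lceil n\rho_1/c\rceil$, and let $\bt$ be independent and uniform on $\{0,\ldots,T-1\}$. Summing the last inequality over $e$ gives
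\begin{equation}\label{eq:disagree}
\PP(\bt<cT,\ N_\bt\ne N'_\bt)\ge c\eta_0/4
\end{equation}
for all small $p$ and all $n\ge n(p)$.

\smallskip
\emph{Step 4: the contradiction.} Form $\omega\in\Sigma^\N$ from $X_1^\sigma,X_2^\sigma,\ldots$ by writing each $F^\sigma$ as $q$ letters $f^\sigma$. Form $\omega'$ in the same way from $(X'_i)$. The identity $W_n=W'_n$ is preserved by $\sigma$, and the later steps agree. So $\pi(\omega)=\pi(\omega')$, and we have a matching with $\psi=\mathrm{id}$. Take sequences $p\to0$ and $n\to\infty$ with $n\ge n(p)$. We check that these matchings are admissible. Condition (A3) is trivial.

For an integer $t\ge0$, let $\kappa=\min\{i:\lambda(W_i)\ge t\}$. The event that $\kappa\ge1$ and $X_\kappa=F$ has probability at most
\[
p\,\E\,\#\{i:t-\rho_1\le\lambda(W_i)<t\}=O(p).
\]
Outside this event, $P_t=W_\kappa^\sigma$, and $S_t\omega$ is formed from $X_{\kappa+1},X_{\kappa+2},\ldots$. The latter sequence has law $\mu_p^\N$. The same applies to $\omega'$, so (A1) holds.

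The point $x=\pi(\omega)$ has the self-similar law $\nu_p^\sigma$ of the specialized walk. For all $t$ and $m$,
\[
H_{t+m}(x)-H_t(x)\ge H_{t+m}(x\mid W_\kappa^\sigma)-O(1)=H_m(\nu_p^\sigma)-O(1),
\]
with constants independent of $p$. Hence $H_T(x)\ge\lfloor T/m\rfloor(H_m(\nu^\sigma_p)-O(1))$. As $p\to0$, the measures $\nu_p^\sigma$ converge weakly to the non-atomic measure $\nu^\sigma$. Passing to the limit and then letting $m\to\infty$ proves (A2).

Finally, outside the two exceptional events above, $u_t$ is the quotient of the ratios of $W_\kappa^\sigma$ and $(W'_{\kappa'})^\sigma$. Steps after the $n$th contribute equally to the two. Therefore
\[
u_t\in\sigma(r_f)^{q(N_t-N'_t)}\sigma(G).
\]
By~\eqref{eq:avoid} and~\eqref{eq:disagree},
\[
\PP(\bt<cT,\ u_\bt\notin\mathcal C)\ge c\eta_0/4-O(p).
\]
This contradicts Proposition~\ref{prop:cosets} and completes the proof.
\end{proof}

\end{document}
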